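\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\PT}{\operatorname{PT}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}

\begin{document}

\title{Ptolemy spaces with unique geodesics:\\ embeddings and upper curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
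\maketitle

\begin{abstract}
We study whether uniqueness of geodesics turns the Ptolemy inequality into a curvature bound. Our main result describes the closed subsets of complete, uniquely geodesic Ptolemy spaces by four-point conditions. It follows that such a space need not be $\CAT(0)$, and need not even embed coarsely into a $\CAT(0)$ space. In the opposite direction, we prove for $\ka>0$ that a locally compact, uniquely geodesic space is $\CAT(\ka)$ if and only if it satisfies the spherical Ptolemy inequality.
\end{abstract}

\section{Introduction}
\label{sect:introduction}

The subject of this paper is the relation between the Ptolemy inequality and upper curvature bounds. A metric space $X$ is called {\em Ptolemy} if
$$|xz||yu|\le|xy||zu|+|xu||yz|$$
for all $x$, $y$, $z$, $u\in X$, where $|xy|$ denotes the distance. Every $\CAT(0)$ space is Ptolemy. The converse holds for normed spaces \cite{Sch} and for complete Riemannian manifolds \cite{BFW}.

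For general geodesic spaces the converse fails. Foertsch, Lytchak and Schroeder \cite{FLS} embed every Ptolemy space into a complete geodesic one, and in this way they obtain Ptolemy spaces with several geodesics between two points. They also prove that geodesics are unique in the locally compact case. Recently Xu \cite{Xu} has shown that {\em every locally compact geodesic Ptolemy space is $\CAT(0)$}, and more generally that a geodesic Ptolemy space is $\CAT(0)$ as soon as the approximate midpoints of any two points converge. The last condition is a strong form of uniqueness of geodesics. This leaves the question whether uniqueness itself is enough: is every complete, uniquely geodesic Ptolemy space $\CAT(0)$?

To answer it, we determine which spaces embed into such a space. The {\em interval} between points $x$, $y$ of a metric space is the set
$$I(x,y)=\{p:\,|xp|+|py|=|xy|\}.$$
Any subset of a uniquely geodesic space has the following property.

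\medskip\noindent
(L) Linear intervals: $|pq|=\bigl||xp|-|xq|\bigr|$ for all $x$, $y$ and all $p$, $q\in I(x,y)$.

\medskip
Our main result says that there is no other restriction.

\begin{thm}\label{thm:embedding}
A complete metric space $Z$ embeds isometrically into a complete, uniquely geodesic Ptolemy space $X$ if and only if $Z$ is Ptolemy and has property (L). Moreover, $X$ can be chosen so that the action of the isometry group of $Z$ extends to an isometric action on $X$.
\end{thm}

Thus the answer to the question is negative, and in a strong sense.

\begin{cor}\label{cor:examples}
\begin{itemize}
\item[(1)] For every metric space $(M,d)$, the space $(M,\sqrt d)$ embeds isometrically into a complete, uniquely geodesic Ptolemy space.
\item[(2)] There is a complete, uniquely geodesic Ptolemy space which admits no coarse embedding into any $\CAT(0)$ space.
\item[(3)] There is a bounded, complete, uniquely geodesic Ptolemy space with an isometry that has no fixed point.
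\end{itemize}
\end{cor}

Assertion (3) should be compared with \cite{EN}, where fixed point theorems are obtained for geodesic Ptolemy spaces with a uniformly continuous midpoint map.

Our second result is a positive one, and it concerns curvature bounds $\ka>0$. We put
$$D_\ka=\frac{\pi}{\sqrt\ka},\qquad s_\ka(t)=\frac{2}{\sqrt\ka}\sin\frac{\sqrt\ka\,t}{2}.$$
A metric space is {\em $D_\ka$-geodesic} if any two points at a distance less than $D_\ka$ are joined by a geodesic. It is a {\em $\PT_\ka$ space} if
\begin{equation}\label{eq:pt}
s_\ka(|xz|)s_\ka(|yu|)\le s_\ka(|xy|)s_\ka(|zu|)+s_\ka(|xu|)s_\ka(|yz|)
\end{equation}
for every quadruple $(x,y,z,u)$ whose perimeter $|xy|+|yz|+|zu|+|ux|$ is less than $2D_\ka$. Every $\CAT(\ka)$ space is a $\PT_\ka$ space, see \cite{GM}. For $\ka<0$, the hyperbolic analog of (\ref{eq:pt}) characterizes $\CAT(\ka)$ spaces among geodesic ones \cite[Theorem~1.1]{Xu}. That paper gives no converse for $\ka>0$. Following \cite{Xu}, we call a pair of points $(a,b)$ {\em stable} if the diameter of the set
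$$M_\ep(a,b)=\{p:\,\max(|ap|,|bp|)\le|ab|/2+\ep\}$$
tends to zero as $\ep\to0$.

\begin{thm}\label{thm:spherical}
Let $X$ be a $D_\ka$-geodesic $\PT_\ka$ space, $\ka>0$. Then $X$ is $\CAT(\ka)$ if and only if every point has a neighborhood $U$ such that the stable pairs are dense in $U\times U$.
\end{thm}

\begin{cor}\label{cor:spherical}
Let $\ka>0$. A locally compact metric space is $\CAT(\ka)$ if and only if it is a $\PT_\ka$ space and any two points at a distance less than $D_\ka$ are joined by a unique geodesic.
\end{cor}

No bound on the diameter is needed here, in contrast to the four-point characterization of $\CAT(\ka)$ spaces in \cite{BN}. We leave two questions open. We do not know whether the word ``unique'' can be dropped from Corollary~\ref{cor:spherical}, as it can for $\ka=0$. Furthermore, the proof of Theorem~\ref{thm:embedding} does not preserve separability, and we do not know whether a separable geodesic Ptolemy space must be $\CAT(0)$.

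Section~\ref{sect:ptolemy_spaces} collects the facts used later on. Theorem~\ref{thm:embedding} is proved in Section~\ref{sect:construction}. We attach segments by the averaging formula of \cite{FLS}, but only to pairs with no point in between. The main difficulty is that (L) is not preserved by limits in general. We overcome it by representing the points of a completion as random points of an earlier stage of the construction. The proof of Theorem~\ref{thm:spherical} is independent of this. In Section~\ref{sect:stability} we adapt a maximum principle from \cite{Xu} to show that the ultratangents of $X$ are $\CAT(0)$, and in Section~\ref{sect:comparison} we derive the comparison of triangles from that.

\tableofcontents

\section{Ptolemy spaces and geodesics}
\label{sect:ptolemy_spaces}

Here we recall what we need about Ptolemy spaces and give a criterion for uniqueness of geodesics. A geodesic is always an isometric image of an interval. Our conventions on $\CAT(\ka)$ spaces are those of \cite{BH}, in particular, they need not be complete.

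\subsection{Curvature bounds}

\begin{lem}\label{lem:cat_pt}
Every $\CAT(\ka)$ space, $\ka>0$, is a $\PT_\ka$ space, and every pair of its points at a distance less than $D_\ka$ is stable.
\end{lem}

\begin{proof}
For a quadruple of perimeter less than $2D_\ka$ there is a quadruple in the sphere of radius $1/\sqrt\ka$ in $\R^3$ with the same sides and with diagonals that are not shorter, see \cite[II.1.11]{BH}. The function $s_\ka$ increases on $[0,D_\ka]$ and converts spherical distances into Euclidean ones. Thus (\ref{eq:pt}) follows from the Ptolemy inequality in $\R^3$. The second assertion is contained in \cite[II.1.4]{BH}.
\end{proof}

The following result is used once, in the proof of Proposition~\ref{pro:ultratangent}.

\begin{thm}[{\cite[Theorem~1.2]{Xu}}]\label{thm:xu}
A geodesic Ptolemy space in which every pair of points is stable is $\CAT(0)$.
\end{thm}

\subsection{Intervals}

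Property (L) means that the distance from $x$ maps $I(x,y)$ isometrically into $\R$. Equivalently, the distance from $y$ does so. By the triangle inequality,
\begin{equation}\label{eq:nested}
x'\in I(x,y)\quad\text{implies}\quad I(x,x')\cup I(x',y)\sub I(x,y).
\end{equation}
We say that distinct points $a$, $b$ are {\em adjacent} if $I(a,b)=\{a,b\}$.

\begin{lem}\label{lem:criterion}
A uniquely geodesic space has property (L). Conversely, a complete metric space with property (L) and without adjacent points is uniquely geodesic.
\end{lem}

\begin{proof}
In a geodesic space, $I(x,y)$ is the union of all geodesics from $x$ to $y$. This gives the first assertion.

For the second, the distance from $x$ identifies $I(x,y)$ with a subset of $[0,|xy|]$ that contains both ends. This subset is closed by completeness. Suppose it has a gap, and let $a$, $b\in I(x,y)$ be the ends of the gap, $|xa|<|xb|$. By (L) we have $|ab|=|ay|-|by|$, that is, $b\in I(a,y)$. Hence $I(a,b)\sub I(x,y)$ by (\ref{eq:nested}), and so $a$, $b$ are adjacent, a contradiction. Thus $I(x,y)$ is a geodesic. It contains every geodesic from $x$ to $y$, which is therefore unique.
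\end{proof}

\section{Construction of uniquely geodesic Ptolemy spaces}
\label{sect:construction}

Throughout this section, $Z$ is a complete Ptolemy space with property (L). In view of Lemma~\ref{lem:criterion}, we have to get rid of adjacent points while keeping these three properties.

\subsection{Attaching a segment}

Let $a$, $b\in Z$ be adjacent. We add to $Z$ {\em new} points $z_t$, $0<t<1$, put $z_0=a$, $z_1=b$, and define
\begin{equation}\label{eq:segment}
|z_ty|=(1-t)|ay|+t|by|\quad\text{for } y\in Z,\qquad |z_sz_t|=|s-t||ab|.
\end{equation}
For $t=1/2$, the first formula is the one used in \cite[sect.~3]{FLS}. We denote the resulting space by $Z'$ and the segment $\{z_t:\,0\le t\le1\}$ by $S$.

It is convenient to regard the points of $Z'$ as maps $[0,1]\to Z$. A point of $Z$ is a constant map, while $z_t(\om)=b$ for $\om<t$ and $z_t(\om)=a$ for $\om\ge t$. Then
$$|xy|=\int_0^1|x(\om)y(\om)|\,d\om$$
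for all $x$, $y\in Z'$. Hence $Z'$ is a metric space, and
\begin{equation}\label{eq:pointwise}
p\in I(x,y)\iff p(\om)\in I(x(\om),y(\om))\ \text{for almost every}\ \om.
\end{equation}

\begin{lem}\label{lem:segment_ptolemy}
The space $Z'$ is Ptolemy.
\end{lem}

\begin{proof}
We use induction on the number $k$ of new entries of a quadruple. The case $k=0$ is our assumption, and the inequality is trivial if two entries coincide. So let the new entries be $z_{t_1},\dots,z_{t_k}$ with $t_1<\dots<t_k$, and put $t_2=1$ if $k=1$. Each of the three products in the Ptolemy inequality has exactly one factor involving $z_{t_1}$. By (\ref{eq:segment}), this factor is an affine function of $t_1\in[0,t_2]$. Thus it suffices to check the inequality for $t_1=0$ and $t_1=t_2$. In both cases either the number of new entries drops, or two entries coincide.
\end{proof}

\begin{lem}\label{lem:segment_linear}
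The space $Z'$ has property (L). Every adjacent pair of $Z$ other than $\{a,b\}$ is adjacent in $Z'$.
\end{lem}

\begin{proof}
All intervals below are taken in $Z'$. If $x$, $y\in Z$ and $I(x,y)$ contains a new point, then $a$, $b\in I(x,y)$ by (\ref{eq:pointwise}). This proves the second assertion. To check (L) for distinct $x$, $y\in Z'$, we consider three cases.

(1) $x$, $y\in Z$. We may assume that $I(x,y)$ contains a new point, so $a$, $b\in I(x,y)$. The function $f(p)=|xp|$ is isometric on $I(x,y)\cap Z$, and it takes there no value strictly between $f(a)$ and $f(b)$ because $a$, $b$ are adjacent in $Z$. We have $f(z_t)=(1-t)f(a)+tf(b)$, so $f$ is isometric on $S$. For $u\in I(x,y)\cap Z$, the numbers $f(a)-f(u)$ and $f(b)-f(u)$ do not have opposite signs. Hence $|z_tu|=|f(z_t)-f(u)|$, and $f$ is isometric on $I(x,y)$.

(2) $x=z_s$, $y=z_t$ with $0\le s<t\le1$. Taking $\om\in(s,t)$ in (\ref{eq:pointwise}), we see that $I(x,y)\cap Z\sub\{a,b\}$. Thus $I(x,y)$ is a subsegment of $S$.

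(3) $x=z_s$ is new and $y\in Z\sm\{a,b\}$. Suppose first that $x$ is the only new point of $I(x,y)$. Then $I(x,y)\sm\{x\}\sub I(a,y)\cap Z$ by (\ref{eq:pointwise}), and the distance from $y$ is isometric on that set. It is isometric on the whole of $I(x,y)$ because $|xu|=|xy|-|uy|$ for every $u\in I(x,y)$. Suppose now that $z_t\in I(x,y)$ is another new point. By symmetry we assume $t<s$. Taking $\om\in(t,s)$ in (\ref{eq:pointwise}), we obtain $a\in I(b,y)$. Then $x\in I(b,y)$, again by (\ref{eq:pointwise}). Hence $I(x,y)\sub I(b,y)$, and the distance from $y$ is isometric on this set by case (1).
\end{proof}

Now we attach a segment to every adjacent pair of $Z$ at once, and call the result $Z^+$. The distance between new points $z_t$, $z'_s$ of different segments, with ends $a$, $b$ and $a'$, $b'$ respectively, is defined by applying (\ref{eq:segment}) twice,
\begin{equation}\label{eq:two_segments}
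|z_tz'_s|=(1-t)(1-s)|aa'|+(1-t)s|ab'|+t(1-s)|ba'|+ts|bb'|.
\end{equation}
No choices are involved, so the action of the isometry group of $Z$ extends to $Z^+$.

\begin{pro}\label{pro:successor}
The space $Z^+$ is a complete Ptolemy space with property (L).
\end{pro}

\begin{proof}
Any four points of $Z^+$ lie in the union of $Z$ with finitely many segments. By Lemma~\ref{lem:segment_linear}, this union is obtained by attaching the segments one by one, each time to an adjacent pair. Hence $Z^+$ is a Ptolemy metric space with property (L) by the two lemmas above.

Let $p_n$ be a Cauchy sequence in $Z^+$. If a subsequence lies in $Z$ or in one segment, then $p_n$ converges. Otherwise we may assume that the $p_n$ are new points of pairwise different segments. For $m\neq n$, the distance $|p_np_m|$ is an average of distances from $p_n$ to points of $Z$. Thus $\dist(p_n,Z)\le|p_np_m|$, so $\dist(p_n,Z)\to0$, and $p_n$ converges to a point of $Z$.
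\end{proof}

\subsection{Random points}

We define increasing complete metric spaces $X_\al$ for all countable ordinals $\al$. We put $X_0=Z$ and $X_{\al+1}=X_\al^+$, and for a limit ordinal $\la$ we let $X_\la$ be the completion of $\bigcup_{\al<\la}X_\al$. To continue the construction past $\la$, we need to know that $X_\la$ is Ptolemy and has property (L). The first is clear by continuity. The second is not, because points of $I(x,y)$ need not be approximated by points of intervals of the smaller spaces.

For a probability space $\Om$ and a complete metric space $Y$, let $L^1(\Om,Y)$ be the space of measurable maps $\Om\to Y$ with separable range and with integrable distance from a constant map, taken up to equality almost everywhere. It is complete with respect to the metric $\int_\Om|f(\om)g(\om)|\,d\om$.

\begin{lem}\label{lem:random}
Let $T$ be one of the spaces $X_\be$, or a union of such spaces, and let $X_\al\sub T$. Then there are a probability space $\Om$ and an isometric embedding $j:T\to L^1(\Om,X_\al)$ which sends every $x\in X_\al$ to the constant map with value $x$.
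\end{lem}

\begin{proof}
Let $\Om$ be the product of copies of $[0,1]$, one for each attached segment $S\sub T$, with the product of Lebesgue measures. We denote the coordinates by $\om_S$. Starting with the constant maps on $X_\al$, we extend $j$ to the spaces $X_\ga\sub T$, $\ga>\al$, by induction on $\ga$. We require in addition that for $x\in X_\ga$ the map $jx$ depends only on the coordinates of the segments attached in the construction of $X_\ga$.

Assume that $j$ is defined on $X_\ga$, and let $z_t$ be a new point of $X_\ga^+$ lying on the segment $S$ with ends $a=z_0$, $b=z_1$. We put
$$jz_t(\om)=\begin{cases} jb(\om),&\om_S<t,\\ ja(\om),&\om_S\ge t.\end{cases}$$
The coordinates of the new segments are independent of each other and of the earlier coordinates. Integrating over them first, we obtain exactly the formulae (\ref{eq:segment}) and (\ref{eq:two_segments}). Thus $j$ is isometric on $X_{\ga+1}$.

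At a limit ordinal we extend $j$ by continuity. This is possible because the maps depending on a given set of coordinates form a complete subspace of $L^1(\Om,X_\al)$.
\end{proof}

\begin{pro}\label{pro:limit}
Let $\la$ be a limit ordinal, and assume that $X_\al$ has property (L) for all $\al<\la$. Then $X_\la$ has property (L).
\end{pro}

\begin{proof}
The function
$$\Phi(x,p,q)=|pq|-\bigl||xp|-|xq|\bigr|$$
is nonnegative and 2-Lipschitz in each variable. Given $x$, $y\in X_\la$ and $p$, $q\in I(x,y)$, we have to show that $\Phi(x,p,q)=0$.

For $\ep>0$ we choose $\al<\la$ and points $x'$, $p'$, $q'\in X_\al$ at distances less than $\ep$ from $x$, $p$, $q$ respectively. Let $j:X_\la\to L^1(\Om,X_\al)$ be as in Lemma~\ref{lem:random}. The nonnegative function
$$\om\mapsto|jx(\om)\,jp(\om)|+|jp(\om)\,jy(\om)|-|jx(\om)\,jy(\om)|$$
has integral zero, and the same is true with $q$ in place of $p$. Hence for almost every $\om$ both $jp(\om)$ and $jq(\om)$ lie in the interval between $jx(\om)$ and $jy(\om)$. Since $X_\al$ has property (L), we obtain $\Phi(jx(\om),jp(\om),jq(\om))=0$ almost everywhere.

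The map $jx'$ is constant, so $\int|jx(\om)\,x'|\,d\om=|xx'|<\ep$, and similarly for $p$, $q$. Integrating the Lipschitz estimate for $\Phi$, we find $\Phi(x',p',q')\le6\ep$, and therefore $\Phi(x,p,q)\le12\ep$. Since $\ep$ is arbitrary, $\Phi(x,p,q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
The Ptolemy inequality and (L) pass to subsets, so they are necessary by Lemma~\ref{lem:criterion}.

Conversely, by Propositions~\ref{pro:successor} and \ref{pro:limit} the spaces $X_\al$ are defined for all countable ordinals, and they are complete Ptolemy spaces with property (L). Let $X$ be their union. Every countable subset of $X$ lies in some $X_\al$. Thus $X$ is also a complete Ptolemy space with property (L). If $a$, $b$ were adjacent in $X$, then they would be adjacent in some $X_\al$, and hence joined by a segment in $X_{\al+1}$, which is absurd. By Lemma~\ref{lem:criterion}, $X$ is uniquely geodesic. The action of the isometry group of $Z$ extends at every step, and so it extends to $X$.
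\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(1) Passing to the completion, we assume that $M$ is complete. For $\sqrt d$, the triangle inequality is strict on every triple of distinct points. Thus $I(x,y)=\{x,y\}$ for all $x$, $y$, and (L) holds. It is known that $\sqrt d$ is Ptolemy, see \cite{FS}; we include the short argument. Given a quadruple $(x,y,z,u)$, we put
$$a=d(x,y),\quad b=d(y,z),\quad c=d(z,u),\quad e=d(u,x),$$
and assume by symmetry that $a\le c$, $b\le e$. We have $d(x,z)\le a+b$ and $d(y,u)\le\min(b+c,a+e)$. Hence
$$d(x,z)d(y,u)\le a(b+c)+b(a+e)=ac+be+2ab\le\bigl(\sqrt{ac}+\sqrt{be}\bigr)^2.$$
Now Theorem~\ref{thm:embedding} applies.

(2) By the main result of \cite{EMN}, there is a metric space $(M,d)$ which embeds coarsely into no $\CAT(0)$ space. The identity $(M,d)\to(M,\sqrt d)$ is a coarse embedding, so the space provided by (1) is as required.

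(3) Let $Z$ be the set $\Z$ with all nonzero distances equal to 1, and let $X$ be the space constructed above. Lemma~\ref{lem:random} gives an isometric embedding $j:X\to L^1(\Om,Z)$, so $\diam X=1$. For $p\in X$ and $n\in Z$, the number $1-|pn|$ is the probability that $jp(\om)=n$. Therefore
$$\sum_{n\in Z}(1-|pn|)=1.$$
The shift $n\mapsto n+1$ extends to an isometry of $X$. At a fixed point $p$ of that isometry all terms of the sum would be equal, which is impossible.
\end{proof}

\section{Stable pairs and ultratangents}
\label{sect:stability}

We now turn to Theorem~\ref{thm:spherical}. In this section we show that approximate midpoints of short stable pairs converge at a universal rate, so that stability survives a blow-up of the space.

\subsection{A uniform estimate}

For Ptolemy spaces, a sharper estimate is proved in \cite[Proposition~2.2]{Xu}. The idea of moving a point towards both ends of the pair and averaging the results is taken from there. In a $\PT_\ka$ space we cannot use convexity of distance functions, and inequality (\ref{eq:decrease}) below replaces it.

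\begin{pro}\label{pro:uniform}
Let $X$ be a $D_\ka$-geodesic $\PT_\ka$ space with $0<\ka\le1/4$, and let $(a,b)$ be a stable pair with $|ab|=1$ and with midpoint $m$. For $p\in X$ we put
$$w(p)=\tfrac12(|ap|-|bp|),\qquad E(p)=|ap|+|bp|-1.$$
If $E(p)\le1$, then for every $0<\de\le1/25$ we have
$$s_\ka(|pm|)\le\de+\frac{w(p)^2+8\sqrt{E(p)}}{\de}.$$
\end{pro}

We write $s=s_\ka$, fix $\de$, and consider the function
$$\Psi(p)=s(|pm|)-\de-\frac{w(p)^2+8\sqrt{E(p)}}{\de}.$$
The function $s$ is 1-Lipschitz, and $s'\ge7/8$ on $[0,2]$. All quadruples occurring below have perimeter less than $4\pi\le2D_\ka$.

\begin{lem}\label{lem:step}
Assume that $0<E(p)\le1$ and $\Psi(p)>0$. Then there is $p'\in X$ with $\Psi(p')\ge\Psi(p)$ and $E(p')\le E(p)-\frac12E(p)^{3/2}$.
\end{lem}

\begin{proof}
We put $u=|ap|$, $v=|bp|$, $r=|pm|$, $w=w(p)$ and $\tau=\sqrt{E(p)}$. Since $u+v\le2$ and $|u-v|\le1$, we have $u$, $v\le3/2$ and $r\le\min(u,v)+1/2\le3/2$. Then $\Psi(p)>0$ gives $w^2+8\tau<3\de/2<1/16$. It follows that $|w|<1/4$ and $\tau<1/4<\min(u,v)$.

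Let $p_a$, $p_b$ be the points at the distance $\tau$ from $p$ on geodesics from $p$ to $a$, $b$ respectively. We put
$$\De_a=E(p)-E(p_a)=v+\tau-|p_ab|,\qquad \De_b=E(p)-E(p_b)=u+\tau-|p_ba|.$$
Both numbers lie in $[0,\tau^2]$. Inequality (\ref{eq:pt}) for $(p,p_a,a,b)$ reads
$$s(u)s(|p_ab|)\le s(\tau)s(1)+s(u-\tau)s(v).$$
We subtract it from the trigonometric identity
$$s(u)s(v+\tau)=s(\tau)s(u+v)+s(u-\tau)s(v)$$
and use $u+v=1+\tau^2$. This gives
$$\tfrac32\De_a\ge s(u)\bigl(s(v+\tau)-s(|p_ab|)\bigr)\ge s(\tau)\bigl(s(1+\tau^2)-s(1)\bigr)\ge\left(\tfrac78\right)^2\tau^3.$$
The same holds for $\De_b$, so
\begin{equation}\label{eq:decrease}
\De_a,\ \De_b\ge\tau^3/2.
\end{equation}
Thus both $p_a$ and $p_b$ satisfy the required estimate for $E$. For a function $f$ on $X$ we write $\langle f\rangle=\frac12(f(p_a)+f(p_b))$. It remains to show that $\langle\Psi\rangle\ge\Psi(p)$. We put $\De=\frac12(\De_a+\De_b)$ and $\eta=\De/\tau$. Then $\De\le\eta$, and $\tau^2\le2\eta$ by (\ref{eq:decrease}).

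We have $|p_ap_b|\ge|p_ab|-|p_bb|=2\tau-\De_a$, and similarly with $\De_b$. Hence $2\tau-\De\le|p_ap_b|\le2\tau$, and
$$s(|p_ap_b|)\ge s(2\tau)-\De\ge2s(\tau)\left(1-\frac{\tau^2}{32}\right)-\De.$$
Now (\ref{eq:pt}) for $(p,p_a,m,p_b)$ yields
\begin{align*}
\frac{s(|p_am|)+s(|p_bm|)}{2}&\ge s(r)\left(1-\frac{\tau^2}{32}-\frac{\De}{2s(\tau)}\right)\\
&\ge s(r)-\frac32\left(\frac{\eta}{16}+\frac{4\eta}{7}\right)\ge s(r)-\eta.
\end{align*}
Next, $w(p_a)=w-(\tau-\De_a/2)$ and $w(p_b)=w+(\tau-\De_b/2)$, so
$$\langle w^2\rangle\le w^2+|w|\De+\tau^2\le w^2+3\eta.$$
Finally, $\langle\sqrt E\rangle\le\tau-\eta/2$ by concavity of the square root. Adding up, we obtain
$$\langle\Psi\rangle-\Psi(p)\ge-\eta+\frac{4\eta-3\eta}{\de}\ge0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:uniform}]
Let $E(p)\le1$. Moving from $p$ by the distance $|w(p)|$ towards the farther of the points $a$, $b$, we arrive at a point of $M_{E(p)/2}(a,b)$. This set contains $m$, and $|w|\le\de+w^2/\de$ for every real $w$. Therefore
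\begin{equation}\label{eq:psi_bound}
\Psi(p)\le|pm|-|w(p)|\le\diam M_{E(p)/2}(a,b).
\end{equation}
By stability, the right hand side vanishes for $E(p)=0$ and tends to zero with $E(p)$. In particular, $\Psi(p)>0$ implies $E(p)>0$. If $\Psi(p)>0$, then repeated use of Lemma~\ref{lem:step} produces a sequence $p_n$ with $\Psi(p_n)\ge\Psi(p)$ and $E(p_n)\to0$. This contradicts (\ref{eq:psi_bound}).
\end{proof}

\subsection{Ultratangents}

We fix a nonprincipal ultrafilter on the natural numbers, and from now on limits of sequences are taken along it. An {\em ultratangent} of $X$ at $x$ is the ultralimit $(Y,o)$ of the pointed spaces $(\ep_n^{-1}X,x)$ for some positive $\ep_n\to0$, see \cite[I.5]{BH}. Its points are represented by sequences $y=(y_n)$ with $|xy_n|=O(\ep_n)$, and $|yy'|=\lim|y_ny_n'|/\ep_n$.

\begin{pro}\label{pro:ultratangent}
Let $X$ be a $D_\ka$-geodesic $\PT_\ka$ space, and assume that the stable pairs are dense in $U\times U$ for a neighborhood $U$ of $x\in X$. Then every ultratangent $Y$ of $X$ at $x$ is $\CAT(0)$.
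\end{pro}

\begin{proof}
The space $Y$ is geodesic, and it is Ptolemy because $s_\ka(t)/t\to1$ as $t\to0$. By Theorem~\ref{thm:xu}, it suffices to show that every pair of distinct points $a=(a_n)$, $b=(b_n)$ of $Y$ is stable. Rescaling $Y$, we assume $|ab|=1$. Moving $a_n$, $b_n$ by $o(\ep_n)$, we assume that the pairs $(a_n,b_n)$ are stable. Let $m_n$ be their midpoints, and let $m=(m_n)$.

After division of the metric by $|a_nb_n|$, the space $X$ becomes a $\PT_{\ka_n}$ space with $\ka_n=\ka|a_nb_n|^2\to0$. Thus Proposition~\ref{pro:uniform} applies to $(a_n,b_n)$. If $p\in M_\ep(a,b)$ and $\ep<1/2$, then $|w(p)|\le\ep$ and $E(p)\le2\ep<1$. Passing to the limit, we obtain
$$|pm|\le\de+\frac{\ep^2+8\sqrt{2\ep}}{\de}$$
for every $0<\de\le1/25$. Hence $\diam M_\ep(a,b)\to0$ as $\ep\to0$.
\end{proof}

\section{Comparison of triangles}
\label{sect:comparison}

In this section $X$ is a $\pi$-geodesic $\PT_1$ space, and $s(t)=2\sin(t/2)$. We fix $x\in X$ and an ultratangent $(Y,o)$ at $x$, and assume that $Y$ is $\CAT(0)$.

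\subsection{Limits of distance functions}

Given $z\in X$ with $0<|xz|<\pi$, we define $g_z:Y\to\R$ by
$$g_z(y)=\lim\frac{|zy_n|-|zx|}{\ep_n}.$$
This function is 1-Lipschitz. Any geodesic from $x$ to $z$ determines a unit speed ray $\xi_z:[0,\infty)\to Y$ with $\xi_z(0)=o$ and $g_z(\xi_z(t))=-t$.

\begin{lem}\label{lem:convex}
The function $g_z$ is convex.
\end{lem}

\begin{proof}
Let $y=(y_n)$, $y'=(y_n')$ be distinct points of $Y$, and let $m_n$ be a midpoint of $y_n$, $y_n'$. Then $m=(m_n)$ is the midpoint of $y$, $y'$. Inequality (\ref{eq:pt}) for $(y_n,m_n,y_n',z)$ gives
$$2\cos(|y_ny_n'|/4)\,s(|zm_n|)\le s(|zy_n|)+s(|zy_n'|).$$
The cosine is $1+O(\ep_n^2)$. Subtracting $2s(|zx|)$ and dividing by $\ep_ns'(|zx|)>0$, we obtain $2g_z(m)\le g_z(y)+g_z(y')$ in the limit.
\end{proof}

Now let $z$, $q\in X\sm\{x\}$ be such that the numbers $\al=|xz|$, $\be=|xq|$, $\ga=|zq|$ have sum less than $2\pi$. We put
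$$A=s'(\al)s(\be)>0,\qquad B=s(\al)s'(\be)>0.$$
The next lemma is the first order form of the Ptolemy inequality, cp. \cite[sect.~3.2 and 3.3]{Xu}.

\begin{lem}\label{lem:lipschitz}
The function $h=Ag_z-Bg_q$ is $s(\ga)$-Lipschitz on $Y$.
\end{lem}

\begin{proof}
For $y=(y_n)$, $y'=(y_n')$, the perimeter of $(y_n,y_n',q,z)$ tends to $\al+\be+\ga<2\pi$. Thus
$$s(|y_nq|)s(|y_n'z|)-s(|y_nz|)s(|y_n'q|)\le s(|y_ny_n'|)s(\ga).$$
We expand $s$ at $\al$ and $\be$ and divide by $\ep_n$. The left hand side tends to $h(y')-h(y)$, and the right hand side to $s(\ga)|yy'|$.
\end{proof}

\subsection{Comparison of angles}

We keep the notation above. Let $\theta(z,q)\in[0,\pi]$ be the spherical comparison angle at $x$, that is,
\begin{equation}\label{eq:cosine}
\cos\ga=\cos\al\cos\be+\sin\al\sin\be\cos\theta(z,q).
\end{equation}

\begin{pro}\label{pro:angle}
The angle at $o$ between $\xi_z$ and $\xi_q$ is at most $\theta(z,q)$.
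\end{pro}

\begin{proof}
We put $y=\xi_z(A)$, $y'=\xi_q(B)$ and $D=|yy'|$. For $0<t<1$, let $y_t$ be the point of the geodesic from $y$ to $y'$ with $|yy_t|=tD$. Since $g_z$ is 1-Lipschitz and convex,
$$-|oy_t|\le g_z(y_t)\le-(1-t)A+tg_z(y').$$
On the other hand, the $\CAT(0)$ inequality gives
$$2A|oy_t|\le A^2+|oy_t|^2\le2A^2+t\bigl(B^2-A^2-(1-t)D^2\bigr).$$
We combine these estimates, divide by $t$ and let $t\to0$. The result, and its counterpart with $z$, $q$ interchanged, are
$$2Ag_z(y')\ge D^2-A^2-B^2,\qquad 2Bg_q(y)\ge D^2-A^2-B^2.$$
Since $g_z(y)=-A$ and $g_q(y')=-B$, it follows that
$$h(y')-h(y)=Ag_z(y')+Bg_q(y)+A^2+B^2\ge D^2.$$
Hence $D\le s(\ga)$ by Lemma~\ref{lem:lipschitz}. We have $A^2+B^2=2-2\cos\al\cos\be$ and $AB=\sin\al\sin\be$. Thus by (\ref{eq:cosine}),
$$D^2\le2-2\cos\ga=A^2+B^2-2AB\cos\theta(z,q).$$
So the Euclidean comparison angle of the triangle $oyy'$ at $o$ is at most $\theta(z,q)$. In a $\CAT(0)$ space it is not less than the angle between the rays.
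\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spherical}]
The condition is necessary by Lemma~\ref{lem:cat_pt}. To prove that it is sufficient, we assume $\ka=1$. Consider a geodesic triangle with vertices $z$, $z'$, $q$ and perimeter less than $2\pi$, and a point $x$ on its side $zz'$. By \cite[II.1.7]{BH}, it suffices to show that $\be=|xq|$ does not exceed the respective distance $\overline\be$ in the spherical comparison triangle. We may assume that $x$ is distinct from the vertices.

The triples $(x,z,q)$ and $(x,z',q)$ have perimeters less than $2\pi$. By Proposition~\ref{pro:ultratangent}, an ultratangent $Y$ at $x$ is $\CAT(0)$. The two parts of the side $zz'$ determine rays $\xi_z$, $\xi_{z'}$ in $Y$ which form a line. By the triangle inequality for angles and Proposition~\ref{pro:angle},
$$\pi\le\angle(\xi_z,\xi_q)+\angle(\xi_q,\xi_{z'})\le\theta(z,q)+\theta(z',q).$$
Hence $\cos\theta(z,q)+\cos\theta(z',q)\le0$. With $\al=|xz|$ and $\al'=|xz'|$, formula (\ref{eq:cosine}) now gives
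$$\sin\al'\cos|zq|+\sin\al\cos|z'q|\le\sin(\al+\al')\cos\be.$$
The same computation in the comparison triangle shows that the left hand side equals $\sin(\al+\al')\cos\overline\be$. Since $0<\al+\al'<\pi$, we conclude that $\be\le\overline\be$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spherical}]
A $\CAT(\ka)$ space has both properties by Lemma~\ref{lem:cat_pt} and \cite[II.1.4]{BH}. Conversely, let $a$, $b$ be sufficiently close to a given point. Then the sets $M_\ep(a,b)$ are compact for small $\ep$. They decrease as $\ep\to0$, and their intersection is the unique midpoint of $a$, $b$. Thus their diameters tend to zero, the pair $(a,b)$ is stable, and Theorem~\ref{thm:spherical} applies.
\end{proof}

\end{document}
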